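\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{example*}{$\bullet$}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\id}{id}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fL}{\mathfrak{L}}

\begin{document}

\title{Frobenius elements and partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

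\begin{abstract}
We give a short proof of the theorem of T.~and V.~Dokchitser that Frobenius
classes in a Galois extension of global fields are determined by a single
trace. The auxiliary polynomial in their theorem is written down explicitly,
and it works because a rational function determines its residues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sintro}

Let $f\in\Z[x]$ be separable, with roots $a_1,\dots,a_n$ and Galois group~$G$.
Factoring $f$ modulo a prime $p$ gives the cycle type of $\Frob_p$, but in
general not its conjugacy class in $G$. T.~and V.~Dokchitser \cite{DD} showed
that the class can be read off from one trace, computed modulo~$p$. The aim of
this note is to simplify the proof.

Two small cases show the idea. Suppose $f(0)\ne0$, and let $M$ be the
companion matrix of $f$. Its eigenvalues are the $a_j$, so for almost all $p$
$$
  \Tr M^{p-1}=\sum_j \frac{a_j^p}{a_j}\equiv\sum_j\frac{\Frob_p(a_j)}{a_j}
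$$
modulo a prime above $p$. The question is whether the sum
$\sum_j\sigma(a_j)/a_j$ remembers~$\sigma\in G$.

\begin{example*}[Quadratic fields]
For $f=x^2-d$ it does: the sum is $2$ for the identity and $-2$ for the other
automorphism. As $\Tr M^{p-1}=2d^{(p-1)/2}$ for odd~$p$, this is Euler's
criterion.
\end{example*}

\begin{example*}[A cyclic cubic]
For $f=x^3-3x+1$ it does not. Here $G=\{\id,\sigma,\sigma^2\}$ with
$\sigma(a_j)=a_j^2-2$, and the three sums are $3,-6,3$. However, if we replace
each $a_j$ by $a_j+1$, they become $3,-3,0$. So $\Tr(M+1)^{p-1}\bmod p$
identifies $\Frob_p$ for every $p>3$.
\end{example*}

Moving the origin always cures such coincidences, because the function
$$
  t\longmapsto\sum_{j=1}^n\frac{\sigma(a_j)}{t-a_j}
$$
has residue $\sigma(a_j)$ at $a_j$, and therefore determines $\sigma$. This
observation supplies the existence statement in the following theorem.

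\begin{theorem}[{\cite[Thm.~1.1]{DD}}]
\label{imain}
To a separable polynomial $f$ over a global field $K$, with Galois group $G$,
one can attach $h\in K[x]$ and a polynomial $\Gamma_C\in K[X]$ for each
conjugacy class $C\subset G$ with the following property. For all but finitely
many primes $\p$ of $K$, with residue field $\F_q$,
$$
  \Frob_\p\in C\quad\Longleftrightarrow\quad
  \Gamma_C\bigl(\Tr_{(\F_q[x]/f)/\F_q}(h(x)x^q)\bigr)=0\ \text{ in }\F_q.
$$
\end{theorem}

We show that one may take
$$
  h(x)=\frac{f(x)-f(t)}{x-t}
$$
for any $t\in K$ outside a finite set. The whole proof is in \S\ref{sfrob}. It
gives the precise form of the theorem \cite[Thm.~5.3]{DD}, which allows any
$h$, specifies the excluded primes and asserts that the suitable $h$ are
Zariski dense; see Theorem~\ref{main}. The other sections are not needed for
it. In \S\ref{seuler} we deduce that $\Tr(M-t)^{q-1}$ determines the Frobenius
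class for almost all $t$, and explain how to choose~$t$. Examples follow in
\S\ref{sexa}.

\begin{remark}[The original proof]
In \cite{DD} the $\Gamma_C$ come out of a study of invariants and double cosets
in ${\rm S}_n$, although the authors point out that the theorem can be checked
directly. Parts (a) and (b) of Theorem~\ref{main} are such a check, and we
claim no new idea for them. The only change in (b) is that we compute the trace
before reducing modulo~$\p$; the matrix is then diagonalisable, and the Jordan
form argument of \cite[Lemma~5.2]{DD} is not needed.

What we replace is the proof that $h$ exists \cite[Lemma~8.2]{DD}. That proof
attaches a $K$-linear map to each element of $G$, extends scalars to the
splitting field, separates the maps using the polynomials
$\prod_{i\ne j}(x-a_i)$, and then returns to $K$ to choose a point outside a
finite union of subspaces. Here one formula for $h$ takes the place of these
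steps. Up to a constant, the test polynomials of \cite{DD} are the
specialisations of our $h$ at $t=a_j$; the point is that they lie in a
one-parameter family defined over $K$.
\end{remark}

\begin{remark}[Related work]
For alternating groups, Frobenius classes were separated earlier by a method of
Serre, developed by Roberts \cite{Rob}. Over $\Q$, Rosen \cite{Ros} describes
Frobenius conditions by linear recurrences, using the isomorphism between
$L\otimes L$ and the $L$-valued functions on $G$, for $L$ the splitting field.
Rosen, Takeyama, Tasaka and Yamamoto \cite{RTTY}, and Hori and Kida \cite{HK},
construct recurrences that detect a given class from a normal basis. Yan
\cite[Prop.~5.2]{Yan} separates all classes with one recurrence, chosen by a
Zariski density argument. The appendix of \cite{Yan}, which we have not seen,
is described there as varying a polynomial by translation, so we claim no
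priority for that device in \S\ref{seuler}.

Encoding numbers $y_j$ by $f(t)\sum_j y_j/(t-a_j)$ is of course classical. It
is a form of Lagrange interpolation, and underlies the rational univariate
representation in computer algebra \cite{Rou}.
\end{remark}

\begin{notation*}
The following symbols are fixed from now on.

\smallskip
\begin{tabular}{ll}
$K$ & a global field\\
$f$ & a separable polynomial in $K[x]$, of degree $n\ge1$\\
$a_1,\dots,a_n$ & its roots, generating the splitting field $L$\\
$G$ & the Galois group of $L/K$\\
$M$ & the matrix of multiplication by $x$ on $K[x]/f$\\
    & in the basis $1,x,\dots,x^{n-1}$ (the companion matrix)\\
$\p$, $\F_q$ & a non-archimedean prime of $K$ and its residue field\\
$\q$ & a prime of $L$ above $\p$\\
$\Frob_\p$ & any $\phi\in G$ with $\phi(y)\equiv y^q\bmod\q$ for all
             $\q$-integral $y\in L$.
\end{tabular}

\smallskip\noindent
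For $h\in K[x]$, $\sigma\in G$ and a conjugacy class $C$ of $G$ we put, as in
\cite{DD},
$$
  v_h(\sigma)=\sum_{j=1}^n h(a_j)\sigma(a_j),\qquad
  \Gamma_C(X)=\prod_{\sigma\in C}\bigl(X-v_h(\sigma)\bigr).
$$
\end{notation*}

\section{Frobenius elements}
\label{sfrob}

For $t\in K$, let $h_t(x)=\frac{f(x)-f(t)}{x-t}$. This is a polynomial in
$K[x]$ of degree $n-1$.

\begin{lemma}
\label{residues}
For all but finitely many $t\in K$, the numbers $v_{h_t}(\sigma)$,
$\sigma\in G$, are distinct.
\end{lemma}

\begin{proof}
If $f(t)\ne0$, then
$$
  v_{h_t}(\sigma)=f(t)\sum_{j=1}^n\frac{\sigma(a_j)}{t-a_j}.
$$
As a rational function of $t$, the sum has residue $\sigma(a_j)$ at $a_j$. So
different $\sigma$ give different rational functions, and two of these agree at
only finitely many points.
\end{proof}

\begin{theorem}[Generalised Euler's criterion, {\cite[Thm.~5.3]{DD}}]
\label{main}
Let $h\in K[x]$, and let $C$ be a conjugacy class of $G$.
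\begin{itemize}
\item[(a)] $\Gamma_C\in K[X]$.
\item[(b)] Suppose that $f$ and $h$ are integral at $\p$, and that $\p$ divides
neither the leading coefficient of $f$ nor any $\Res(\Gamma_C,\Gamma_{C'})$
with $C'\ne C$. Then $\Gamma_C$ is integral at $\p$, and
$$
  \Frob_\p\in C\quad\Longleftrightarrow\quad
  \Gamma_C\bigl(\Tr_{(\F_q[x]/f)/\F_q}(h(x)x^q)\bigr)=0\ \text{ in }\F_q.
$$
\item[(c)] Among the $h$ of degree less than $n$, those for which all the
resultants $\Res(\Gamma_C,\Gamma_{C'})$, $C\ne C'$, are non-zero form a Zariski
dense open set. It contains $h_t$ for all but finitely many $t\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Every $\tau\in G$ permutes the roots of $f$, so
$$
  \tau\bigl(v_h(\sigma)\bigr)
  =\sum_j h(\tau a_j)\cdot(\tau\sigma\tau^{-1})(\tau a_j)
  =v_h(\tau\sigma\tau^{-1}).
$$
Hence $\tau$ permutes the factors of $\Gamma_C$.

(b) The matrix $M$ and the roots $a_j$ are integral at $\q$, and hence so are
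all the $v_h(\sigma)$ and $\Gamma_C$. The trace in the statement is the
reduction of $T=\Tr(h(M)M^q)\in K$. Write $\phi=\Frob_\p$. As $M$ has the $n$
distinct eigenvalues~$a_j$,
$$
  T=\sum_j h(a_j)a_j^q\equiv v_h(\phi),\qquad\text{so}\qquad
  \Gamma_C(T)\equiv\Gamma_C(v_h(\phi))\mod\q.
$$
If $\phi\in C$, then $\Gamma_C(v_h(\phi))=0$. If $\phi\in C'\ne C$, then
$\Gamma_C(v_h(\phi))$ is non-zero modulo $\q$, being a factor of
$\Res(\Gamma_C,\Gamma_{C'})=\pm\prod_{\sigma\in C'}\Gamma_C(v_h(\sigma))$.

(c) The product of the resultants is a polynomial in the $n$ coefficients
of~$h$. It is defined over $K$, since the proof of (a) also applies when these
coefficients are indeterminates. By Lemma~\ref{residues} it is non-zero at
$h_t$ for all but finitely many $t$. As $K$ is infinite, its non-vanishing
locus is a non-empty open subset of $K^n$, and is therefore dense.
\end{proof}

Theorem~\ref{imain} follows: take $h=h_t$ with $t$ as in Lemma~\ref{residues},
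so that (b) excludes only finitely many primes.

\section{Euler's criterion and the choice of $t$}
\label{seuler}

It is observed in \cite[Remark~5.5]{DD} that the trace in Theorem~\ref{main}
is a modified form of $\Tr M^{q-1}$. In fact, no modification is needed beyond
a translation. For $t\in K$ with $f(t)\ne0$, put
$$
  w(\sigma)=\sum_{j=1}^n\frac{\sigma(a_j)-t}{a_j-t},\qquad
  E_C(X)=\prod_{\sigma\in C}\bigl(X-w(\sigma)\bigr).
$$

\begin{corollary}
\label{euler}
The $E_C$ lie in $K[X]$, and are pairwise coprime for all but finitely many
$t$. Suppose that $f$ and $t$ are integral at $\p$, and that $\p$ does not
divide $f(t)$, the leading coefficient of $f$ or any $\Res(E_C,E_{C'})$ with
$C'\ne C$. Then
$$
  \Frob_\p\in C\quad\Longleftrightarrow\quad
  E_C\bigl(\Tr(M-t)^{q-1}\bigr)\equiv0\mod\p.
$$
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $g(x)=f(x+t)$ and
$h(x)=\frac{g(0)-g(x)}{g(0)\,x}$. The roots of $g$ are the $a_j-t$, and
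$xh(x)\equiv1\bmod g$. So $\Gamma_C$ becomes $E_C$, and $h(x)x^q$ becomes
$x^{q-1}$. Coprimality follows from Lemma~\ref{residues}, because
$w(\sigma)+v_{h_t}(\sigma)/f(t)$ does not depend on $\sigma$.
\end{proof}

For irreducible $f$, a suitable $t$ can be recognised without computing either
the roots or the Galois group. Write $\Delta_f$ for the discriminant of $f$.

\begin{proposition}
\label{choice}
Let $f$ be monic and irreducible, and let $\fl$ be a prime of $K$ at which $f$
and $t$ are integral. If $\fl\mid f(t)$ and $\fl\nmid\Delta_f$, then the
$v_{h_t}(\sigma)$ are distinct.
\end{proposition}

\begin{proof}
Fix $j$. Each prime of $L$ above $\fl$ divides some $t-a_i$. As $G$ is
transitive on the roots, one of these primes, say $\fL$, divides $t-a_j$. Then
$$
  v_{h_t}(\sigma)=\sum_k\sigma(a_k)\prod_{i\ne k}(t-a_i)
  \equiv f'(a_j)\,\sigma(a_j)\mod\fL.
$$
The roots of $f$ are distinct modulo $\fL$, and in particular
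$f'(a_j)\not\equiv0$. So $v_{h_t}(\sigma)$ determines $\sigma(a_j)$, for every
$j$.
\end{proof}

\begin{remark}[Primes dividing the resultants]
The resultants can be avoided, at the cost of working in two variables, by
keeping $t$ as an indeterminate. Then $\Gamma_C=\Gamma_C(t,X)\in K[t,X]$.
Suppose that $f$ is monic and integral at $\p$, and that $\p\nmid\Delta_f$. Let
$r(t)\in\F_q[t]$ be the remainder of $t^qf'(t)$ on division by $f(t)$. The
polynomial $P_\sigma(t)=v_{h_t}(\sigma)$ has degree less than $n$ and takes the
value $f'(a_j)\sigma(a_j)$ at $a_j$. Comparing values at the $a_j$, we see that
$P_\sigma\equiv r\bmod\q$ if and only if $\sigma=\Frob_\p$. Therefore
$$
  \Frob_\p\in C\quad\Longleftrightarrow\quad
  \Gamma_C(t,r(t))=0\ \text{ in }\F_q[t].
$$
\end{remark}

\section{Examples}
\label{sexa}

\begin{example}[Kummer extensions]
Suppose $K$ contains a primitive $n$th root of unity $\zeta$, and let $f=x^n-s$
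with $s\ne0$ and $t=0$. If $\sigma$ multiplies the roots by $\zeta^i$, then
$w(\sigma)=n\zeta^i$. For $\p$ at which $n$ and $s$ are units,
$\Tr M^{q-1}=ns^{(q-1)/n}$. So Corollary~\ref{euler} says that
$\Frob_\p=\sigma$ exactly when $s^{(q-1)/n}\equiv\zeta^i\bmod\p$.
\end{example}

\begin{example}[${\rm S}_3$-cubics]
Suppose $f=x^3+bx+c\in\Z[x]$ has Galois group ${\rm S}_3$ over $\Q$. Take $t=0$
and write $u=b^3/c^2$. Then $w(\id)=3$ and
$$
  w((12))=\frac{a_1^2+a_1a_2+a_2^2}{a_1a_2}=\frac{b}{c}\,a_3,
$$
while the values of $w$ on the two $3$-cycles have sum $-3$ and product $9+u$.
Hence
$$
  E_{[\id]}=X-3,\quad E_{[(12)]}=X^3+uX+u,\quad E_{[(123)]}=X^2+3X+9+u.
$$
Up to sign, the resultants are $27+4u$, $27+u$ and $(27+4u)^2$. So for
$p\nmid c\,\Delta_f\,(b^3+27c^2)$, the number $\Tr M^{p-1}$ is a root of
exactly one of these polynomials modulo $p$, and that polynomial gives the
class of $\Frob_p$.
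\end{example}

\begin{example}[A dihedral quintic]
The polynomial $f=x^5+2x^4-3x^3+1$ from the introduction of \cite{DD} has two
classes of $5$-cycles in its Galois group. Here $\Delta_f=5^2\cdot47^2$ and
$f(2)=41$, so Proposition~\ref{choice} applies with $t=2$ and $\fl=41$. Thus
$\Tr(M-2)^{p-1}\bmod p$ determines the class of $\Frob_p$ for almost all~$p$.
\end{example}

\end{document}
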